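# Realizability toposes over ordered PCAs: a characterization, and an answer to a question of Frey

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frey characterized the realizability toposes over partial combinatory algebras (PCAs) by categorical axioms. We extend his theorem to all filtered ordered PCAs, and we weaken two of its hypotheses in the unordered case. His discreteness axiom is replaced by an axiom of *order-discreteness*, which can be omitted for De Morgan toposes but not in general. In particular, there is a relationally complete uniform preorder that is not equivalent to any filtered ordered PCA. This answers a question posed by Frey in 2024.

We work in ZFC. Categories are locally small, and "projective" means regular projective.

## 1. Background and results

A *localization onto* $\mathbf{Set}$ of a finite-limit category $\mathcal X$ is an adjunction $\Gamma\dashv\nabla$ in which $\Gamma:\mathcal X\to\mathbf{Set}$ preserves finite limits and $\nabla$ is fully faithful. Let $\eta$ be its unit.

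A morphism is *closed* if its naturality square for $\eta$ is a pullback. An object $X$ is *separated* if $\eta_X$ is monic. For $S\subseteq\Gamma X$, let $X|S$ be the pullback of $\nabla S\to\nabla\Gamma X$ along $\eta_X$. We write $f(x)$ for $(\Gamma f)(x)$. Consider the following axioms.

- **(A1)** $\mathcal X$ is exact and locally cartesian closed.
- **(A2)** $\mathcal X$ has enough projectives, and they are closed under finite limits.
- **(A3)** $\mathcal X$ has a localization $\Gamma\dashv\nabla$ onto $\mathbf{Set}$.
- **(A4)** There is a separated projective $G$ that is *generic*: every projective has a closed map to $G$.

### Previous results

**Theorem** (Frey [F19, Theorem 4.6]). *$\mathcal X$ is equivalent to the realizability topos of a PCA if and only if (A1)–(A4) hold with $\Gamma=\mathcal X(1,-)$, every $\nabla I$ is projective, and $G$ is discrete, that is, right orthogonal to all closed maps $e$ with $\Gamma e$ surjective.*

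Frey also gave fibrational versions for relative PCAs [F13, F24] and typed PCAs [F13]. All of these concern unordered algebras.

For ordered PCAs (OPCAs) [HvO], Hofstra [H] characterized filtered OPCAs among his basic combinatory objects, and Stekelenburg [S] characterized realizability categories over an algebra given in advance. Neither result recovers an ordered algebra from a topos. Frey remarks that he knows no ordered analogue of his reconstruction result [F19, Proposition 2.4].

In [F24], Frey showed that omitting discreteness leads to *relationally complete uniform preorders*. Maietti and Trotta [MT25] generalize the associated tripos criterion to doctrines. The introduction of [F24] ends its summary of results with:

> A central question remains open: every filtered OPCA gives rise to a relationally complete uniform preorder, but are there any others?

To my knowledge this has not been answered.

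### New results

Call $G$ **order-discrete** with respect to a partial order $\le$ on $\Gamma G$ if the following hold.

- **(O1)** The first projection $(G\times G)|{\le}\to G$ is closed.
- **(O2)** Let $P$ be projective, $c:P\to G\times G$ closed, and $f:P\to G$ arbitrary. Let $U$ be the image of $\Gamma c$. Then there is $h:(G\times G)|U\to G$ with $h(c(x))\le f(x)$ for all $x\in\Gamma P$.
- **(O3)** In (O2), $h$ can be chosen so that $\Gamma h$ is monotone for the product order.

When $\le$ is equality, (O1) and (O3) are automatic, and (O2) is an instance of Frey's discreteness.

**Theorem A.** *$\mathcal X$ is equivalent to the realizability topos $\mathbf{RT}(B,\Phi)$ of a filtered OPCA if and only if (A1)–(A4) hold with a $G$ that is order-discrete for some partial order $\le$. One can then take $B=(\Gamma G,\le)$ and $\Phi=\mathcal X(1,G)$. The toposes of unfiltered OPCAs ($\Phi=B$) are characterized by requiring in addition that $\Gamma=\mathcal X(1,-)$.*

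In Frey's original setting, projectivity of $\nabla I$ is redundant, and one instance of discreteness suffices.

**Theorem B.** *$\mathcal X$ is equivalent to the realizability topos of a PCA if and only if (A1)–(A4) hold with $\Gamma=\mathcal X(1,-)$ and every morphism $\nabla2\to G$ factors through $1$.*

**Theorem C.** *A topos satisfying De Morgan's law is equivalent to some $\mathbf{RT}(B,\Phi)$ if and only if it satisfies (A2)–(A4). The application of $B$ can then be taken total.*

**Theorem D.** *There are toposes $\mathcal X_1,\mathcal X_2$ satisfying (A1)–(A4) with $\Gamma$ the global sections functor, such that:*

1. *in $\mathcal X_1$, no generic projective has an order satisfying (O1) and (O2);*
2. *in $\mathcal X_2$, some generic projective has an order satisfying (O1) and (O2), but none has an order satisfying (O1)–(O3).*

*Both arise from relationally complete uniform preorders. Neither is equivalent, even as a bare category, to the realizability topos of a filtered OPCA.*

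Thus the answer to Frey's question is yes. Moreover, Theorem A becomes false if order-discreteness, or just its monotonicity clause, is deleted.

## 2. Preliminaries

### Exact completions

We use the following known facts about the exact completion $\mathcal C_{\rm ex}$ of a finite-limit category $\mathcal C$; see [RR], [CR] and [F19, §4].

- The projectives of $\mathcal C_{\rm ex}$ are, up to isomorphism, the objects of $\mathcal C$.
- An exact category satisfies (A2) if and only if it is such a completion, necessarily of its projectives.
- Finite-limit-preserving functors from $\mathcal C$ to exact categories extend to exact functors on $\mathcal C_{\rm ex}$.
- $\mathcal C_{\rm ex}$ is locally cartesian closed if and only if $\mathcal C$ has weak dependent products.

A *weak dependent product* of $K\to J$ along $J\to I$ is a map $W\to I$ together with $\varepsilon:W\times_IJ\to K$ over $J$, such that every map $Z\times_IJ\to K$ over $J$ equals $\varepsilon\circ(t\times_IJ)$ for some $t:Z\to W$ over $I$.

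### Uniform preorders

The definitions here are Frey's [F13, F24]. A *uniform preorder* $(A,R)$ is a set $A$ with a set $R$ of binary relations on $A$ that contains the identity and is closed under composition and subsets.

For $\varphi,\psi:I\to A$, write $\varphi\vdash\psi$ if $\{(\varphi i,\psi i):i\in I\}\in R$. We also use $\vdash$ between expressions in variables. It then refers to the functions of those variables, so it always asserts that a *single* relation in $R$ works for all their values.

The uniform preorder is *cartesian* if there are $\top\in A$ and $\wedge:A^2\to A$ which, applied pointwise, give finite meets in every $(A^I,\vdash)$. It is *relationally complete* if it is cartesian and there is $@\in R$ such that, for every $r\in R$, some total function $\tilde r:A\to A$ with graph in $R$ satisfies

$$(a\wedge b,d)\in r\ \Longrightarrow\ (\tilde r(a)\wedge b,d)\in @.\tag{1}$$

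For cartesian $(A,R)$, the category $\mathbf{PAsm}(A,R)$ has as objects the pairs $(I,\varphi)$ with $\varphi:I\to A$. We call $\varphi$ the *label*. Morphisms $(I,\varphi)\to(J,\psi)$ are the functions $f$ with $\varphi\vdash\psi f$.

This category has finite limits, with products and pullbacks labelled by meets. It has a localization given by $\Gamma(I,\varphi)=I$ and $\nabla I=(I,\top)$. A morphism $f$ is closed if and only if also $\psi f\vdash\varphi$. All objects are separated, and $(A,\mathrm{id})$ is generic. Put

$$\mathbf T(A,R)=\mathbf{PAsm}(A,R)_{\rm ex}.$$

If $(A,R)$ is relationally complete, then $\mathbf T(A,R)$ is a topos. Indeed, the existential completion of $I\mapsto(A^I,\vdash)$ is then a tripos [F24], and its tripos-to-topos construction is $\mathbf T(A,R)$ [MT21].

### Filtered OPCAs

A *filtered OPCA* $(B,\Phi)$ is a poset $B$ with a partial application and a subset $\Phi$, subject to the following conditions. An inequality asserts that its terms are defined.

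- If $a\le a'$, $b\le b'$ and $a'b'$ is defined, then $ab\le a'b'$.
- $\Phi$ is upward closed and closed under application, where defined.
- There are $\mathsf k,\mathsf s\in\Phi$ such that $\mathsf kab\le a$, $\mathsf sab$ is defined, and $\mathsf sabd\le ad(bd)$ whenever $ad(bd)$ is defined.

A PCA in the sense of [F19] is the case where $\le$ is equality and $\Phi=B$. Let

$$R_\Phi=\{r:\exists e\in\Phi\ \forall(a,b)\in r.\ ea\le b\}.$$

Then $(B,R_\Phi)$ is relationally complete [F24], with $\top=\mathsf k$ and $a\wedge b=\mathsf pab$ for a pairing combinator $\mathsf p\in\Phi$. Its existential completion is the usual tripos of downsets of $B$ [H]. Hence $\mathbf{RT}(B,\Phi)\simeq\mathbf T(B,R_\Phi)$.

## 3. Reconstruction from (A1)–(A4)

**Lemma 1.** *Under (A2)–(A4), every $\nabla I$ is projective.*

*Proof.* We use a diagonal argument, as in König's inequality. Let $\Sigma=\mathcal X(1,G)$. Choose a projective cover $e:P\to\nabla(I^\Sigma)$ and a closed map $c:P\to G$.

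For $a\in\Sigma$, let $P_a$ be the pullback of $c$ along $a$. It is projective by (A2). Closed maps are stable under pullback, so $P_a\to1$ is closed, which means that $\eta_{P_a}$ is invertible. Let $g_a$ be the composite

$$P_a\longrightarrow P\xrightarrow{\ e\ }\nabla(I^\Sigma)\xrightarrow{\nabla\pi_a}\nabla I.$$

Suppose that no $\Gamma g_a$ is surjective, and choose $i_a\in I$ outside the image of each. The family $(i_a)_{a\in\Sigma}$ transposes to a morphism $1\to\nabla(I^\Sigma)$. Since $1$ is projective, this lifts to $x:1\to P$. For $a=cx$, the point $x$ factors through $P_a$, and $g_a$ sends it to $i_a$. This is a contradiction.

So some $\Gamma g_a$ is surjective, and therefore split. As $\eta_{P_a}$ is invertible, $g_a$ is split epic. Thus $\nabla I$ is a retract of a projective. ∎

The rest of this section adapts [F19, Propositions 3.6 and 3.7, Lemma 4.4] to relations; compare [F13, F24].

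**Lemma 2.** *A cartesian $(A,R)$ is relationally complete if and only if $\mathbf{PAsm}(A,R)$ has weak dependent products.*

*Proof.* Assume relational completeness, and take $p:(K,\psi)\to(J,\varphi)$ and $q:(J,\varphi)\to(I,\iota)$. Let $W$ consist of the triples $(i,\sigma,a)$ such that $\sigma$ is a section of $p$ over $q^{-1}(i)$ and

$$(a\wedge\varphi j,\ \psi\sigma j)\in@\qquad\text{for all }j\in q^{-1}(i).$$

Label such a triple by $\iota i\wedge a$. Projection to $I$ and evaluation $W\times_IJ\to K$ are morphisms.

Given $z:(Z,\zeta)\to(I,\iota)$ and $g:Z\times_IJ\to K$ over $J$, let $r\in R$ witness $\zeta x\wedge\varphi j\vdash\psi g(x,j)$. By (1), $t(x)=(zx,\,g(x,-),\,\tilde r(\zeta x))$ is the required morphism to $W$.

Conversely, let $F=\mathcal P(A^2)$ and $E=\{(s,b,d):s\in F,\ (b,d)\in s\}$. Take a weak dependent product $w:(W,\xi)\to\nabla F$ of the identity function $(E,b\wedge d)\to(E,b)$ along the projection $(E,b)\to\nabla F$. Since evaluation is a morphism,

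$$@=\{(\xi x\wedge b,\ d):x\in W,\ (b,d)\in w(x)\}$$

belongs to $R$.

Given $r\in R$, map $(A,\mathrm{id})$ to $\nabla F$ by $a\mapsto r_a=\{(b,d):(a\wedge b,d)\in r\}$. Its pullback along $(E,b)\to\nabla F$ is $\{(a,b,d):(a\wedge b,d)\in r\}$, labelled by $a\wedge b$. This maps to $(E,b\wedge d)$ over $(E,b)$, because $r\in R$. We obtain $t:(A,\mathrm{id})\to(W,\xi)$ with $wt(a)=r_a$. Then $\tilde r=\xi t$ satisfies (1). ∎

Call a cartesian $(A,R)$ *shallow* if $\{(\top,a)\}\in R$ for each $a\in A$.

**Proposition 3.**

(a) *If $(A,R)$ is relationally complete, then $\mathbf T(A,R)$ satisfies (A1)–(A4), with $G=(A,\mathrm{id})$ and a localization extending that of $\mathbf{PAsm}(A,R)$. If $(A,R)$ is also shallow, then $\Gamma$ is the global sections functor.*

(b) *If $\mathcal X$ satisfies (A1)–(A4), then $\mathcal X\simeq\mathbf T(A,R)$ for a relationally complete structure on $A=\Gamma G$. The equivalence respects $\Gamma$ on projectives and sends $G$ to $(A,\mathrm{id})$.*

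*Proof.* (a) Axioms (A1) and (A2) follow from Lemma 2 and §2. Extend $\Gamma$ to an exact functor. Each object $X$ has a coequalizer presentation $Q\rightrightarrows P\to X$ by projectives, with $Q$ covering the kernel pair. Exact functors preserve this coequalizer.

The natural map $\operatorname{Hom}(X,\nabla I)\to\mathbf{Set}(\Gamma X,I)$ is bijective for projective $X$, and hence for all $X$. This gives (A3) and (A4). In the shallow case, the natural map $\operatorname{Hom}(1,-)\to\Gamma$ is invertible on projectives. Both functors are exact, so it is invertible everywhere.

(b) For $\varphi:I\to A$, let $G_\varphi\rightarrowtail\nabla I$ be the pullback of $\eta_G$ along $\nabla\varphi$. It is projective by Lemma 1 and (A2). Since $\Gamma$ inverts this inclusion, we may identify $\Gamma G_\varphi$ with $I$, and the inclusion with the unit.

The condition $G_\varphi\subseteq G_\psi$ is preserved by precomposing $\varphi$ and $\psi$ with any function. Since surjections split, it depends only on the set $\{(\varphi i,\psi i):i\in I\}$. Let $R$ consist of the sets for which it holds.

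Clearly $R$ contains the identity and is closed under subsets. For $r,s\in R$, apply transitivity of inclusion over $\{(a,b,d):(a,b)\in r,\ (b,d)\in s\}$ to see that $s\circ r\in R$.

Closed maps $1\to G$ and $G\times G\to G$ give $\top\in A$ and $\wedge:A^2\to A$. Pulling back their naturality squares gives $G_\top=\nabla I$ and $G_{\varphi\wedge\psi}=G_\varphi\cap G_\psi$. So $(A,R)$ is cartesian.

By naturality of the monic units, morphisms $G_\varphi\to G_\psi$ correspond exactly to functions $f$ with $G_\varphi\subseteq G_{\psi f}$. Every projective $P$ has a closed map $c$ to $G$, and so $P\cong G_{\Gamma c}$. The projectives therefore form a category equivalent to $\mathbf{PAsm}(A,R)$, and $\mathcal X\simeq\mathbf T(A,R)$. Relational completeness follows from (A1) and Lemma 2. ∎

By Lemma 1, all objects occurring in (O1)–(O3) are projective. We can therefore check these conditions in $\mathbf{PAsm}(A,R)$. For $G=(B,v)$, condition (O1) says exactly that

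$$\{(vb,vb'):b\le b'\}\in R.\tag{2}$$

## 4. Proofs of Theorems A, B and C

The currying argument in the next lemma follows those in [H, §6] and [F19, §2].

**Lemma 4.** *Let $(A,R)$ be relationally complete, and let ${\le}\in R$ be a preorder. Suppose that $A$ has a partial application such that:*

1. *it is monotone and has a downward closed domain;*
2. *$a\wedge b\vdash ab$ on that domain;*
3. *$(a\wedge b,d)\in@$ implies $ab\le d$.*

*Put $\Phi=\{a:\{(\top,a)\}\in R\}$. Then $(A,\Phi)$ satisfies the axioms of a filtered OPCA, except possibly antisymmetry, and $R=R_\Phi$. Consequently $\mathbf T(A,R)$ is the realizability topos of the poset quotient of $(A,\Phi)$.*

*Proof.* The set $\Phi$ is upward closed because ${\le}\in R$. It is closed under application by condition 2. If $e\in\Phi$ is fixed, then $a\vdash e\wedge a\vdash ea\vdash b$ on the pairs with $ea\le b$. Hence $R_\Phi\subseteq R$.

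For $a_1,\dots,a_n\in A$, put $x_0=\top$ and $x_j=x_{j-1}\wedge a_j$.

*Claim.* For $r\in R$ and $n\ge1$ there is $e\in\Phi$ such that $ea_1\cdots a_{n-1}$ is always defined, and $(x_n,d)\in r$ implies $ea_1\cdots a_n\le d$.

To prove this, set $r_n=r$, $r_{j-1}=\widetilde{r_j}$ and $e=r_0(\top)\in\Phi$. For $j<n$, $r_j$ is a total function. By (1) and condition 3,

$$(x_j,d)\in r_j\ \Longrightarrow\ r_{j-1}(x_{j-1})\,a_j\le d.$$

Induction using condition 1 gives $ea_1\cdots a_j\le r_j(x_j)$ for $j<n$. One more step proves the claim.

Now $(\top\wedge a)\wedge b\vdash a$, so the claim gives $\mathsf k$. By condition 2, we have $((\top\wedge a)\wedge b)\wedge d\vdash ad(bd)$ on the triples for which the right side is defined, so the claim gives $\mathsf s$. For $r\in R$, the claim applied to $\{(\top\wedge a,b):(a,b)\in r\}$ with $n=1$ gives $r\in R_\Phi$.

Finally, application and $\Phi$ descend to the poset quotient. The quotient map preserves and reflects $\vdash$, so it induces an equivalence of the categories $\mathbf{PAsm}$. ∎

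### Proof of Theorem A

*Necessity.* By Proposition 3(a), $\mathbf{RT}(B,\Phi)$ satisfies (A1)–(A4) with $G=(B,\mathrm{id})$. If $\Phi=B$, then $(B,R_\Phi)$ is shallow, so $\Gamma$ is global sections. The identity combinator shows that ${\le}\in R_\Phi$, which is (O1).

Let $P=(I,\varphi)$, $c=(c_1,c_2)$ and $f$ be as in (O2). Then $c_1\wedge c_2\vdash\varphi\vdash f$. So some $e\in\Phi$ satisfies $e(\mathsf p\,c_1(x)\,c_2(x))\le f(x)$ for all $x$. The function $h(a,b)=e(\mathsf pab)$ is defined on $U$, is a morphism, and is monotone. This proves (O2) and (O3).

*Sufficiency.* By Proposition 3(b), we may assume $\mathcal X=\mathbf T(A,R)$ and $G=(A,\mathrm{id})$. By (2), ${\le}\in R$. Let $P$ be the set

$$\{(a,b,d):\ (a'\wedge b',d)\in@\text{ for some }a'\ge a,\ b'\ge b\},$$

labelled by $a\wedge b$. The map $c(a,b,d)=(a,b)$ to $G\times G$ is closed, and its image $U$ is downward closed. Choosing $a',b'$ for each triple gives $a\wedge b\vdash a'\wedge b'\vdash d$. So $f(a,b,d)=d$ is a morphism to $G$.

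Take $h$ as in (O2) and (O3), and define $ab=h(a,b)$ on $U$. Condition 1 of Lemma 4 holds by (O3). Condition 2 holds because $h$ is a morphism, and condition 3 holds because $hc\le f$.

Hence $\mathcal X\simeq\mathbf{RT}(A,\Phi)$, where $\Phi$ is the set of morphisms $1\to G$. If $\Gamma=\mathcal X(1,-)$, then $\Phi=A$. ∎

### Proof of Theorem B

Necessity follows from Frey's theorem, since $\nabla2\to1$ is closed and is sent by $\Gamma$ to a surjection.

For sufficiency, apply Proposition 3(b). The resulting $(A,R)$ is shallow, because $A=\mathcal X(1,G)$. Suppose that $(a,d_0),(a,d_1)\in@$. Over $i\in2$ we have $\top\vdash a\vdash d_i$, so $i\mapsto d_i$ is a morphism $\nabla2\to G$. Hence $d_0=d_1$.

Thus $@$ is a partial function. Lemma 4, with the equality order and $ab=@(a\wedge b)$, gives the required PCA. ∎

### Proof of Theorem C

Necessity follows from Theorem A. For sufficiency, note that every topos satisfies (A1), so we may assume $\mathcal X=\mathbf T(A,R)$.

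The object $\nabla\emptyset$ is projective and initial among projectives, and so it is initial. Thus $\nabla$ embeds $\mathbf{Set}$ as a dense Boolean subtopos. Such a subtopos is that of $\neg\neg$-sheaves, so $\nabla2\cong\Omega_{\neg\neg}$. De Morgan's law therefore says that the two points $1\to\nabla2$ form a coproduct diagram (see [J, A4.5 and D4.6]).

**$R$ is closed under binary unions.** Given $r,s\in R$, pull this coproduct back along the evident map $(r\sqcup s,\pi_1)\to\nabla2$. We obtain

$$(r\sqcup s,\pi_1)=(r,\pi_1)+(s,\pi_1).$$

The function $\pi_2$ is a morphism to $(A,\mathrm{id})$ on both summands, and hence on their sum. So $r\cup s\in R$.

**Construction of the order.** We use self-application, as in Kleene's recursion theorem. For $e\in A$, put

$$S_e=\{(a,d):(e\wedge(e\wedge a),d)\in@\}.$$

Then

$$e\wedge a\vdash d\quad\text{on the set of all }(e,a,d)\text{ with }(a,d)\in S_e.\tag{3}$$

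For a relation $S$, put

$$\Theta(S)=\mathrm{id}\ \cup\ @\ \cup\ (S\circ S)\ \cup\ \{(a_1\wedge a_2,\ d_1\wedge d_2):(a_1,d_1),(a_2,d_2)\in S\}.$$

We claim that $r=\{(e\wedge a,d):e\in A,\ (a,d)\in\Theta(S_e)\}$ lies in $R$. It suffices to treat the four parts separately. The first two follow from $e\wedge a\vdash a$. For the third, choose intermediate points $b$; then (3) gives $e\wedge a\vdash e\wedge b\vdash d$. For the fourth, (3) gives $e\wedge(a_1\wedge a_2)\vdash e\wedge a_i\vdash d_i$ for $i=1,2$.

Let $r'=\{(\top\wedge x,d):(x,d)\in r\}\in R$ and $e_0=\widetilde{r'}(\top)$. If $(a,d)\in\Theta(S_{e_0})$, then $(e_0\wedge a,d)\in r$, and (1) gives $(a,d)\in S_{e_0}$. Thus $\Theta(S_{e_0})\subseteq S_{e_0}$.

So $S_{e_0}$ is a preorder that contains $@$ and makes $\wedge$ monotone. It belongs to $R$ by (3), since $\top\vdash e_0$. Lemma 4 applies to this preorder and the total application $ab=a\wedge b$. ∎

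## 5. Proof of Theorem D

### 5.1 The localization is intrinsic

**Lemma 5.** *Any equivalence $\mathbf T(A,R)\simeq\mathbf T(A',R')$ restricts to an equivalence of the categories $\mathbf{PAsm}$ that commutes with $\Gamma$ and $\nabla$ up to isomorphism.*

*Proof.* Equivalences preserve projectives. On $\mathbf{PAsm}$, the functor $\Gamma$ is faithful and preserves monomorphisms and epimorphisms. It therefore inverts exactly the maps that are both monic and epic in $\mathbf{PAsm}$. The essential image of $\nabla$ consists of the objects right orthogonal to these maps.

The restricted equivalence $E$ consequently satisfies $E\nabla\cong\nabla H$ for an autoequivalence $H$ of $\mathbf{Set}$. But $HI\cong\mathbf{Set}(H1,HI)\cong I$ naturally in $I$. So $E\nabla\cong\nabla$, and taking left adjoints gives the statement for $\Gamma$. ∎

By Theorem A and Lemma 5, if $\mathbf T(A,R)$ is equivalent to some $\mathbf{RT}(B,\Phi)$, then it has an order-discrete generic projective for its own localization. It remains to construct shallow, relationally complete uniform preorders with properties 1 and 2 of Theorem D.

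### 5.2 Computing with unreadable tokens

Fix a set $\Lambda$ of *tokens*, an element $*\in\Lambda$, and binary relations $\rho_0,\rho_1,\dots$ on $\Lambda$. For a finite word $w$ over $\mathbb N$, let $\rho_w$ be the composite of the corresponding relations, read from left to right. For the empty word, $\rho_\epsilon=\mathrm{id}$.

Let $A$ consist of the tuples

$$x=(n;x_1,\dots,x_k),\qquad n,k\in\mathbb N,\quad x_t\in\Lambda.$$

The *shape* of $x$ is $\operatorname{sh}x=(n,k)$, and we put $x_0=*$. Programs will inspect shapes but never tokens. The separation of shapes from entries is familiar from the theory of containers [AAG].

An *instruction* for length $k$ is a pair $(j,w)$, with $0\le j\le k$ and $w$ a word. A *program* $F$ is a partial recursive function that assigns to a shape $(n,k)$ a number and a finite list of instructions for length $k$:

$$F(n,k)=\big(m;(j_1,w_1),\dots,(j_l,w_l)\big).$$

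Define $[F]\subseteq A^2$ as follows. The pair $(x,y)$ lies in $[F]$ if $F(\operatorname{sh}x)$ is defined and, in the notation above,

$$\operatorname{sh}y=(m,l)\qquad\text{and}\qquad(x_{j_t},y_t)\in\rho_{w_t}\quad(1\le t\le l).$$

In particular, the shape of the input determines the shape of the output. Let $R$ consist of all subsets of the relations $[F]$.

**Lemma 6.** *$(A,R)$ is a relationally complete uniform preorder. It is shallow if for each $z\in\Lambda$ there is a word $w$ with $(*,z)\in\rho_w$.*

*Proof.* The identity is given by $(n,k)\mapsto(n;(1,\epsilon),\dots,(k,\epsilon))$.

To compose $F$ with $F'$, first compute $F(n,k)$ as above and then compute $F'(m,l)$. In the latter output, replace each instruction $(t,w')$ by $(j_t,w_tw')$, where $(j_0,w_0)=(0,\epsilon)$. The relation of the resulting program contains $[F']\circ[F]$. So $(A,R)$ is a uniform preorder.

Let $\langle-\rangle$ denote computable bijective tupling. Put $\top=(0;\,)$ and

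$$(n;x_1,\dots,x_k)\wedge(m;y_1,\dots,y_l)=(\langle n,k,m\rangle;x_1,\dots,x_k,y_1,\dots,y_l).$$

The constant map to $\top$ and both projections are given by programs. Two programs with outputs $(m;\ell)$ and $(m';\ell')$ are paired by returning $(\langle m,|\ell|,m'\rangle;\ell\ell')$. Hence $(A,R)$ is cartesian.

Enumerate the programs effectively as $(F_e)$, treating ill-formed outputs as undefined. Put $@=[V]$, where

$$V(\langle\langle e,n\rangle,k,m\rangle,\ q)\simeq F_e(\langle n,k,m\rangle,\ q).$$

For $r\subseteq[F_e]$, let $\tilde r(n;x_1,\dots,x_k)=(\langle e,n\rangle;x_1,\dots,x_k)$. This is a total function in $R$. The elements $x\wedge y$ and $\tilde r(x)\wedge y$ have the same token list, so (1) holds.

For shallowness, any fixed element of $A$ is obtained from $\top$ by instructions of the form $(0,w)$. ∎

### 5.3 A constraint on every ordered generic object

Write $\hat z=(0;z)\in A$, and let $L=(\Lambda,z\mapsto\hat z)$ be the object of tokens. Suppose that $\sqsubseteq$ is a partial order on $\Lambda$ in which $*$ is not least, and that

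> (†) if the range of $\rho_w$ contains an element $\sqsubseteq z$ for every $z\in\Lambda$, then $\rho_w\subseteq{\sqsubseteq}$.

**Lemma 7.** *Let $G=(B,v)$ be generic in $\mathbf{PAsm}(A,R)$, with a partial order satisfying (O1). Let $u:L\to G$ be closed. Then there are a downset $D\subseteq B$ containing $u[\Lambda]$, on which $v$ has constant shape, and a morphism $\theta:G|D\to L$ such that*

$$b\le b'\ \Rightarrow\ \theta b\sqsubseteq\theta b'\quad(b,b'\in D),\qquad\qquad\theta u(z)\sqsubseteq z\quad(z\in\Lambda).$$

*Proof.* Put $y^z=vu(z)$. Since $u$ is closed, $\hat z\vdash y^z$ and $y^z\vdash\hat z$. All $\hat z$ have the same shape, so all $y^z$ have one shape $(n,k)$. Let $D=\{b:\operatorname{sh}(vb)=(n,k)\}$.

By (2), there is a program $F$ with $(vb,vb')\in[F]$ whenever $b\le b'$. By reflexivity, also $(vb,vb)\in[F]$. Hence $b\le b'$ implies $\operatorname{sh}(vb)=\operatorname{sh}(vb')$, and $D$ is a downset. We can write

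$$F(n,k)=\big(n;(\pi(1),w_1),\dots,(\pi(k),w_k)\big).$$

Call a position $t\in\{0,\dots,k\}$ *good* if $y^z_t\sqsubseteq z$ for all $z$. Position $0$ is not good, since $*$ is not least.

A good position exists. Indeed, a program witnessing $y^z\vdash\hat z$ supplies one instruction $(j,w)$ with $(y_j^z,z)\in\rho_w$ for all $z$. By (†), $\rho_w\subseteq{\sqsubseteq}$, so $j$ is good.

Let $t$ be good. From $(y^z,y^z)\in[F]$ we get $(y^z_{\pi(t)},y^z_t)\in\rho_{w_t}$ for all $z$. By (†), $\rho_{w_t}\subseteq{\sqsubseteq}$. It follows that $\pi(t)$ is good, and that

$$(vb)_{\pi(t)}\sqsubseteq(vb')_t\qquad\text{whenever }b\le b'\text{ in }D.\tag{4}$$

Thus $\pi$ maps the finite nonempty set of good positions to itself. Choose a good $j$ and $m\ge1$ with $\pi^m(j)=j$. For $b\le b'$ in $D$, apply (4) $m-1$ times to $b\le b$ and once to $b\le b'$:

$$(vb)_j=(vb)_{\pi^m(j)}\sqsubseteq\dots\sqsubseteq(vb)_{\pi(j)}\sqsubseteq(vb')_j.$$

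So $\theta(b)=(vb)_j$ has the required properties. It is a morphism by the instruction $(j,\epsilon)$. ∎

The diagonal $G\to G\times G$ is closed. Composing with it shows that (O2) implies its unary form:

> (U) For $P$ projective, $c:P\to G$ closed with image $U$, and $f:P\to G$ arbitrary, there is $h:G|U\to G$ with $hc\le f$ pointwise.

Under (O3), this $h$ can be chosen monotone.

### 5.4 The topos $\mathcal X_1$

Take $\Lambda=\{0,1,2\}$ and $*=0$, with

$$\rho_0=\{(0,0),(0,1)\},\qquad\rho_n=\{(0,2)\}\quad(n\ge1).$$

By Lemma 6, $(A,R)$ is shallow and relationally complete. Put $\mathcal X_1=\mathbf T(A,R)$.

Let $\sqsubseteq$ be equality. For nonempty $w$, the range of $\rho_w$ is a proper subset of $\Lambda$, so (†) holds.

Suppose that a generic projective $G$ has an order satisfying (O1) and (O2). Take $u,D,\theta$ as in Lemma 7. The inclusion $\{0,1\}\subseteq\Lambda$ is a morphism $\nabla2\to L$, witnessed by applying $\rho_0$ to position $0$. Let $f$ be its composite with $u$. Let $c$ be the composite of $\nabla2\to1$ with a closed map $1\to G$.

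Then $c$ is closed and constant, so (U) gives an element $b$ with $b\le u(0)$ and $b\le u(1)$. This element lies in $D$. Lemma 7 gives both $\theta b=0$ and $\theta b=1$, a contradiction. This proves part 1 of Theorem D.

### 5.5 The topos $\mathcal X_2$

Take $\Lambda=\{*\}\sqcup\mathbb N\sqcup\mathbb N^2$. Let elements of different summands be incomparable, and put

$$p\sqsubseteq q\iff p\ge q,$$

$$(n,p)\sqsubseteq(m,q)\iff(n,p)=(m,q)\ \text{ or }\ (n>m\text{ and }p\ge q).$$

Call $n$ the *level* of $(n,p)$. Every token has only finitely many tokens above it.

Let the $\rho_i$ enumerate effectively the relations

$$\sqsubseteq,\qquad g_n=\{(p,(n,p)):p\in\mathbb N\}\quad(n\in\mathbb N),\qquad\kappa_z=\{(*,z)\}\quad(z\ne*).$$

Again $(A,R)$ is shallow and relationally complete. Put $\mathcal X_2=\mathbf T(A,R)$.

Classify a word $w$ by its first letter other than $\sqsubseteq$.

- **Type I:** there is no such letter. Then $\rho_w\subseteq{\sqsubseteq}$.
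- **Type II:** it is some $\kappa_z$. Then the range of $\rho_w$ is finite and omits $*$.
- **Type III:** it is some $g_n$. Then the domain of $\rho_w$ lies in $\mathbb N$, and its range consists of pairs of level at most $n$.

Only $*$ lies below $*$, so (†) holds.

**Conditions (O1) and (O2) hold for $(A,\mathrm{id})$.** Put $x\le y$ if $x$ and $y$ have the same shape and $x_t\sqsubseteq y_t$ for all $t$. This relation lies in $R$, which gives (O1).

Obtain $w^+$ from $w$ by deleting each letter $\sqsubseteq$ and replacing each $g_n$ by $g_{n+1}$. Then $\rho_{w^+}$ is a partial function, and

$$(z,z')\in\rho_w\ \Longrightarrow\ \rho_{w^+}(z)\text{ is defined and }\rho_{w^+}(z)\sqsubseteq z'.$$

This follows by induction on $w$. For a final letter $\sqsubseteq$, use transitivity. For $\kappa_z$, use that only $*$ lies below $*$. For $g_n$, use that $p\sqsubseteq q$ implies $(n+1,p)\sqsubseteq(n,q)$.

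Replacing every word $w$ in the output of a program $F$ by $w^+$ gives a program $F^+$. Its relation is a partial function, and $(x,y)\in[F]$ implies $[F^+](x)\le y$.

In the situation of (O2), write $c=(c_1,c_2)$ and choose $F$ witnessing $c_1\wedge c_2\vdash f$. Then $h(a,b)=[F^+](a\wedge b)$ is as required.

**No generic projective is order-discrete.** Suppose that $G=(B,v)$ is. Take $u,D,\theta$ as in Lemma 7, and put $y^z=vu(z)$.

*Step 1: a descending chain.* We construct morphisms $b_n:L|\mathbb N\to G$ with $b_0(p)=u(p)$ and

$$b_{n+1}(p)\le b_n(q)\qquad\text{whenever }p\ge q.$$

Given $b_n$, label the set $\{(p,q):p\ge q\}$ by $\hat p$. The map $c(p,q)=u(p)$ is closed. The map $f(p,q)=b_n(q)$ is a morphism, because $\hat p\vdash\hat q$ on this set. Take $h$ from (U), and put $b_{n+1}(p)=hu(p)$.

The elements $d_p=b_p(p)$ then satisfy

$$d_{p+1}\le d_p\le u(p).$$

*Step 2: a monotone morphism.* Label the set $\{(b,p)\in B\times\mathbb N:b\le u(p)\}$ by $vb$. The map $c(b,p)=b$ is closed, with image $U\subseteq D$. The map $f(b,p)=u((0,p))$ is a morphism, since

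$$vb\vdash y^p\vdash\hat p\vdash\widehat{(0,p)}\vdash y^{(0,p)}.$$

Take a monotone $h$ from (U). Its values lie in $D$. Thus $\chi=\theta h:G|U\to L$ is a monotone morphism, and

$$b\le u(p)\ \Longrightarrow\ \chi(b)\sqsubseteq(0,p).\tag{5}$$

*Step 3: the values of $\chi$ have bounded level.* Since $v$ has constant shape on $U$, one instruction $(t,w)$ satisfies $((vb)_t,\chi(b))\in\rho_w$ for all $b\in U$. By (5), $\chi$ has infinite range, so $w$ is not of type II.

Suppose that $w$ is of type I. Then $y^p_t\sqsubseteq(0,p)$ for all $p\in\mathbb N$. So $t\ge1$, and the tokens $y^p_t$ lie in $\mathbb N^2$ and take infinitely many values. A program witnessing $\hat z\vdash y^z$ supplies one instruction $(j,w')$ with

$$(\hat z_j,\ y^z_t)\in\rho_{w'}\qquad\text{for all }z\in\Lambda,$$

where $\hat z_j$ is $*$ or $z$. We exclude each type for $w'$:

- it is not of type III, because the case $z=*$ puts $*$ in the domain of $\rho_{w'}$;
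- it is not of type II, because the range of $\rho_{w'}$ is infinite;
- it is not of type I, because neither $*$ nor $p\in\mathbb N$ lies below a pair.

This is impossible. Hence $w$ is of type III, and the levels of the values of $\chi$ are bounded.

*Step 4: the contradiction.* The sequence $\chi(d_p)$ is descending in $(\mathbb N^2,\sqsubseteq)$. Each strict descent raises the level, so the sequence is eventually equal to some $(m,q)$. By (5), $(m,q)\sqsubseteq(0,p)$ for all large $p$. This gives $q\ge p$ for all large $p$, which is absurd.

This proves part 2. Together with Proposition 3(a) and §5.1, it completes the proof of Theorem D. ∎

Equivalent cartesian uniform preorders have equivalent categories $\mathbf T$. So neither of the relationally complete uniform preorders in §5.4 and §5.5 is equivalent to one induced by a filtered OPCA.

This is consistent with Miquel's theorem that every tripos over $\mathbf{Set}$ comes from an implicative algebra [M]. There the elements of the algebra are themselves the truth values, whereas $\mathbf{RT}(B,\Phi)$ uses all downsets of $B$.
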